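\documentclass[aps,prx,onecolumn,11pt]{revtex4-2}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Non-commutativity suffices for fault tolerant blind verification of quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A verifier who prepares or measures single qubits can check a delegated quantum computation and hide it from the prover. When the verifier's device suffers faults that depend on its secrets, known protocols either give up the hiding or need an error-corrected register that grows with the computation. We show that one physical qubit is enough. Our protocol tolerates $2\%$ error, in diamond distance, on every use of the device. The error may be coherent, depend on the secret setting and leak to the prover. We then remove the requirement that the device be close to ideal. Any two non-commuting states, however mixed, or any non-commutative qubit measurement, however noisy, can emulate a perfect private Pauli measurement with polylogarithmic overhead and a positive fault threshold. Commuting devices cannot, so the criterion is exact. Each of these non-commuting devices gives blind verification of $\mathsf{BQP}$ with exponentially small error, no computational assumptions and cost nearly linear in the circuit size.
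\end{abstract}

\maketitle

\section{Introduction}

A user who sends a computation to a remote quantum computer faces two risks: the answer may be wrong, and the data may be read. Both can be removed without computational assumptions if the user (the \emph{verifier}) has a small quantum device \cite{bfk,fk,abem,mf}. The resulting protocols are \emph{verifiable}, so that the server (the \emph{prover}) cannot get a wrong answer accepted, and \emph{blind}, so that it learns only the size of the computation. Their basic versions assume that the verifier's device is perfect.

Real devices fail at a constant rate. Gheorghiu, Hoban and Kashefi \cite{ghk} showed that verification survives this. They encode the post hoc protocol \cite{fhm} in a CSS code, and the verifier measures one qubit at a time and corrects the results classically. Their protocol is not blind, and it needs an error rate below the threshold of the code. Following Aharonov \emph{et al.}\ \cite{abem}, they asked whether blindness is also possible when the noise depends on the verifier's secrets and is correlated with the prover.

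The difficulty is that error correction repeats secrets. All qubits of a code block are measured in the same basis, so a single leak reveals that basis. Kapourniotis, Leichtle, Music and Ollivier \cite{klmo} overcame this by letting the verifier run a fault tolerant quantum circuit on an encoded qubit. That verifier needs entangling gates and a register that grows with the computation. We ask for more.

\textbf{Problem statement:} \emph{Which fixed devices, used on one system at a time and subject to secret-dependent faults at a constant rate, let an otherwise classical verifier delegate quantum computations blindly and verifiably?}

We consider all finite-dimensional preparation devices and all single-qubit measurement devices. If the states or measurement operators of a device commute, it can be replaced by classical messages and adds nothing. We prove that \emph{every other such device suffices}. For the standard devices, which prepare BB84 states or measure $X$ and $Z$, we tolerate arbitrary faults of strength $2\%$ per use. A detector whose outcomes are flipped with a known probability of $49\%$ also suffices, and tolerates a smaller, but constant, rate of further arbitrary faults.

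The proof concerns protocols that give the prover an eigenstate of $Z$ or $X$ while partly hiding which. We extract a weak protocol of this kind from any two non-commuting states. We then make its error and its leakage small together. Finally, we show that two runs of the result force even a dishonest prover to behave as though it had handed a qubit to a perfect detector. This last step needs no tests.

\textbf{Paper outline} --- Section~\ref{sec2} defines the model and states the known facts that we use. Section~\ref{sec3} gives the emulation protocol and its proof (Theorem~\ref{thm:main}), applies it to blind verification (Theorem~\ref{thm:blind}) and works through an example. Section~\ref{sec4} discusses what remains open.

\textbf{Related work} --- The closest result is \cite{klmo}. Its fault tolerant protocol uses a register of polylogarithmic size, and its single-qubit protocol suppresses leaks but does not correct faults. Its faults are stochastic, and the case of a device that leaks a little on every use is left open there. Our model contains both kinds of fault. Earlier blind fault tolerant protocols \cite{gkw,fh,tfmi,kd} restrict how the noise may depend on secrets, as discussed in \cite{ghk,klmo}. The protocol of \cite{lmko} tolerates a constant amount of noise per run of the whole circuit, rather than per operation.

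Dunjko and Kashefi \cite{dk} obtained blindness from two \emph{pure} states of arbitrarily high overlap. We allow arbitrary mixed states and faults, and also obtain verifiability. Our intermediate primitive is a weak, statistical form of oblivious state preparation \cite{qfactory,bk}. Bartusek and Khurana \cite{bk} derive blind delegation and verification from it when its error and leakage are already negligible, using Bell-type tests for verification. The correctness of a weak version whose basis is already hidden is amplified in \cite{owga}.

Several ingredients are borrowed. Transversal measurement with classical decoding is the method of \cite{ghk}. Splitting a secret angle into shares is used in \cite{dkl,dk,klmo}. Alternating two amplifications follows the polarization lemma \cite{sv} and the amplification of weak oblivious transfer \cite{dks}. Other sources are credited where they are used.

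\section{Preliminaries}\label{sec2}

All systems are finite-dimensional. Distance means half the trace norm for states and half the diamond norm for channels. Bits are added modulo $2$. We write $P_0=Z$, $P_1=X$ and $\ket{\Phi}=(\ket{00}+\ket{11})/\sqrt2$. The channel $\mathcal M_\theta$ measures $P_\theta$ on a qubit and returns the bit $b$ for the eigenvalue $(-1)^b$.

\subsection{Devices and faults}

\begin{definition}
A \emph{preparation device} is a finite list of states $\rho_c$ on $\mathbb C^d$. The verifier chooses a setting $c$ and the prover receives $\rho_c$. A \emph{measurement device} is a finite list of qubit POVMs $\{M_{y|c}\}_y$. The prover sends a qubit, and the verifier chooses $c$ and obtains $y$. A device is \emph{classical} if all its states, or all its POVM elements, commute with one another.
\end{definition}

The two \emph{standard devices} are the one that prepares the four eigenstates of $Z$ and $X$, and the one that performs $\mathcal M_0$ or $\mathcal M_1$. For any device, let $\mathcal N_c$ be the channel describing one fault-free use with setting $c$.

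\begin{definition}
A device is \emph{$\epsilon$-faulty} if each use acts, jointly with an environment $E$, as a channel $\mathcal D_c$ satisfying
\begin{equation}
\tfrac12\|\mathcal D_c-\mathcal N_c\otimes\mathcal G\|_\diamond\le\epsilon\quad\text{for all }c,
\end{equation}
for some channel $\mathcal G$ on $E$ that does not depend on $c$. These channels may change from use to use. The environment has any size, persists between uses and may read all classical messages. A dishonest prover is computationally unbounded, chooses the channels, and has $E$ as its own system.
\end{definition}

This includes the independent measurement errors of \cite{ghk}. It includes the model of \cite{klmo}, where with probability $\epsilon$ the adversary learns the setting and takes over the operation. It also includes coherent errors and leaks that occur on every use.

The verifier's classical computer is reliable and private, so a fault sees only the current use of the device. Anything the device remembers afterwards belongs to $E$. The nominal description $\mathcal N_c$ is trusted up to $\epsilon$; in particular, the prover does not hold a purification of a mixed state $\rho_c$. We treat the honest prover's own gates and memory as perfect, since it can use ordinary fault tolerance \cite{ab}. Errors in transmission, and in moving a system into or out of the prover's code, count towards $\epsilon$.

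\subsection{Hidden measurements}

In the next two definitions the verifier has a private input bit $\theta$ and may use the device and exchange classical messages. It never aborts, reads ill-formed messages as zeros, and afterwards keeps only its input and output. All bounds must hold for every admissible choice of faults.

\begin{definition}\label{def:emu}
A protocol in which the honest prover inputs a qubit and the verifier outputs a bit \emph{emulates a perfect measurement within $\eta$} if:
\begin{itemize}
\item With the honest prover, for each $\theta$, the channel from the input qubit and $E$ to the output bit is within $\eta$ of $\mathcal M_\theta\otimes\Tr_E$.
\item For each dishonest prover there is a channel $\mathcal S$, independent of $\theta$, from the prover's initial system to its final system and one extra qubit, with the following property. For each $\theta$, the real channel from the prover's initial system to its final system and the output bit is within $\eta$ of $\mathcal S$ followed by $\mathcal M_\theta$ on the extra qubit.
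\end{itemize}
\end{definition}

\begin{definition}
In an \emph{oblivious state preparation} (OSP) the verifier outputs a bit $a$ and the honest prover outputs a qubit.
\begin{itemize}
\item It has \emph{error} $e$ if, for each $\theta$ and each initial state of $E$, measuring $P_\theta$ on the honest prover's qubit gives a result other than $a$ with probability at most $e$.
\item It has \emph{leakage} $\delta$ if $\frac12\|\mathcal V_0-\mathcal V_1\|_\diamond\le\delta$ for each dishonest prover. Here $\mathcal V_\theta$ is the channel that the protocol induces on the prover's system, with $a$ discarded.
\end{itemize}
\end{definition}

An OSP promises much less than an emulation, because it says nothing about $a$ when the prover is dishonest.

\subsection{Three known facts}

\textbf{F1} (Chernoff lower bound \cite{ns}). For positive definite states $\tau_0,\tau_1$,
\begin{equation}
\liminf_{n\to\infty}\Big(1-\tfrac12\|\tau_0^{\otimes n}-\tau_1^{\otimes n}\|_1\Big)^{1/n}\ \ge\ \min_{0\le s\le1}\Tr\tau_0^s\tau_1^{1-s}.
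\end{equation}

\textbf{F2} (Universal state \cite{hayashi,ckr}). There is a positive definite state $\omega_n$ on $(\mathbb C^D)^{\otimes n}$ that commutes with every $A^{\otimes n}$ and satisfies
\begin{equation}
A^{\otimes n}\le(n+1)^{D^2}(\Tr A)^n\,\omega_n\quad\text{for all }A\ge0 .
\end{equation}
One can take the marginal of the maximally mixed state on the symmetric subspace of $(\mathbb C^D\otimes\mathbb C^D)^{\otimes n}$. This subspace has dimension at most $(n+1)^{D^2}$ and contains the $n$th tensor power of every purification, and its projector commutes with $(A\otimes I)^{\otimes n}$.

\textbf{F3} (Continuity of dilations \cite{ksw}). Two channels at distance at most $\delta$ have Stinespring isometries $W_0,W_1$, with a common dilating system $F$, such that $\|W_0-W_1\|\le\sqrt{2\delta}$. We also use a standard consequence of the uniqueness of dilations: any instrument whose outcomes sum to a given channel is realized by applying any Stinespring isometry of that channel and then measuring a POVM on $F$.

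\section{Fault tolerant blind verification}\label{sec3}

\subsection{The fault tolerant protocol}

The protocol is assembled from three steps, each of which runs OSPs one after another.

\textbf{Sharing.} On input $\theta$, the verifier picks a uniform bit $\theta_1$ and sets $\theta_2=\theta+\theta_1$. It runs two OSPs on these inputs and obtains $a_1,a_2$. The prover measures $Y\otimes Y$ on its two qubits and reports the result $s$. It decodes the resulting two-dimensional eigenspace into one qubit, so that $\bar P_0=Z\otimes Z$ becomes $Z$ and $\bar P_1=X\otimes Z$ becomes $X$. The verifier outputs
\begin{equation}\label{eq:share}
a=a_1+a_2+\theta_2(\theta_1+s).
\end{equation}

\textbf{Coding.} Let $\Gamma$ be an $11\times23$ parity check matrix of the binary Golay code. Its rows have even weight, $\Gamma\Gamma^T=0$, and every syndrome comes from exactly one word of weight at most $3$ \cite{ms}. The verifier runs $23$ OSPs on the same input $\theta$ and obtains $\mathbf a\in\{0,1\}^{23}$. The prover measures the $Z$-type and $X$-type checks given by the rows of $\Gamma$ and reports the syndromes $\mathbf s_0$ and $\mathbf s_1$. It decodes the resulting two-dimensional space so that $Z^{\otimes23}$ becomes $Z$ and $X^{\otimes 23}$ becomes $X$. The verifier finds the word $\hat{\mathbf z}$ of weight at most $3$ with $\Gamma\hat{\mathbf z}=\mathbf s_\theta+\Gamma\mathbf a$, and outputs the parity of $\mathbf a+\hat{\mathbf z}$.

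\textbf{Read-out.} The parties perform Sharing, which gives the verifier $a$. The prover measures $Z\otimes Z$ and $X\otimes X$ on its input qubit and the qubit produced by Sharing, and reports the results $m_0$ and $m_1$. The verifier outputs $a+m_\theta$.

We start from a \emph{seed} OSP of constant size, which depends on the device. One \emph{level} of amplification applies Sharing and then applies Coding to the resulting OSP, so it makes $46$ calls to the level below. The full protocol is Read-out applied to the top level. All multi-qubit operations are done by the prover.

We will establish four properties.
\begin{itemize}
\item[\textbf{(1)}] Sharing turns OSPs with error and leakage $(e_1,\delta_1)$ and $(e_2,\delta_2)$ into one with $(e_1+e_2,\ \delta_1\delta_2)$. Coding turns $(e,\delta)$ into $(\Pr[\mathrm{Bin}(23,e)\ge4],\ 23\delta)$.
\item[\textbf{(2)}] For every fault-free non-classical device and every $\gamma>0$, there is an OSP with $e<\gamma(1-\delta)$.
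\item[\textbf{(3)}] Read-out turns an OSP with parameters $(e,\delta)$ into an emulation of a perfect measurement within $\max\{2e,\,2\sqrt{2\delta}\}$.
\item[\textbf{(4)}] With a fault-free classical device, every OSP has $e\ge(1-\delta)/7$.
\end{itemize}
Together they give our main result.

\begin{theorem}\label{thm:main}
Fix a preparation device or a single-qubit measurement device.
\begin{itemize}
\item[(a)] If it is not classical, there is a constant $\epsilon_0>0$ such that, for every $\eta\in(0,1/2)$, a perfect measurement can be emulated within $\eta$ by $O(\log^6(1/\eta))$ uses of the $\epsilon_0$-faulty device. Both honest parties run in time polylogarithmic in $1/\eta$.
\item[(b)] For either standard device one can take $\epsilon_0=1/50$.
\item[(c)] If it is classical, no protocol emulates a perfect measurement within any $\eta<1/9$, even without faults.
\end{itemize}
\end{theorem}

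\begin{proof}
\textbf{Property (1).} The operators $\bar P_0$, $\bar P_1$ and $P_{\theta_1}\otimes P_{\theta_2}$ all commute with $Y\otimes Y$. Since $(X\otimes X)(Z\otimes Z)=-Y\otimes Y$ and $(Z\otimes X)(X\otimes Z)=Y\otimes Y$, on the eigenspace $Y\otimes Y=(-1)^s$ we have
\begin{equation}
P_{\theta_1}\otimes P_{\theta_2}=(-1)^{\theta_2(\theta_1+s)}\,\bar P_{\theta}.
\end{equation}
By \eqref{eq:share}, Sharing errs exactly when a measurement of $P_{\theta_1}\otimes P_{\theta_2}$ disagrees with $a_1+a_2$. The probability of this is unchanged if the two factors are measured separately, so it is at most $e_1+e_2$.

For a dishonest prover, let $\mathcal V^{(j)}_{\theta_j}$ be the channel of run $j$, and let $\mathcal F$ describe what the prover does afterwards. Nothing that the verifier later sends depends on $a_1$ or $a_2$. Averaging over $\theta_1$ therefore gives
\begin{equation}
\mathcal V_0-\mathcal V_1=\tfrac12\,\mathcal F\circ\big(\mathcal V^{(2)}_0-\mathcal V^{(2)}_1\big)\circ\big(\mathcal V^{(1)}_0-\mathcal V^{(1)}_1\big).
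\end{equation}
The diamond norm is submultiplicative, so the leakage is at most $\delta_1\delta_2$.

For Coding, changing the $23$ inputs one at a time bounds the leakage by $23\delta$. To bound the error, imagine measuring $P_\theta$ on each qubit as soon as it is produced, with results $\mathbf b$. Jointly with $\mathbf a$, the pair consisting of $\Gamma\mathbf b$ and the parity of $\mathbf b$ has the same distribution as the pair consisting of $\mathbf s_\theta$ and the result of measuring $P_\theta$ on the output qubit. If $\mathbf z=\mathbf a+\mathbf b$ has weight at most $3$, then $\hat{\mathbf z}=\mathbf z$ and the verifier is right. The error bound of an OSP holds for every state of $E$, so $\Pr[z_i=1\mid z_1,\dots,z_{i-1}]\le e$. Hence the weight of $\mathbf z$ is stochastically dominated by $\mathrm{Bin}(23,e)$.

\medskip
\textbf{Property (2), preparation devices.} The verifier will send many copies of one of two states. This almost reveals $\theta$. We show that the honest prover can nevertheless convert the copies into $\ket0$ or $\ket+$ with an error exponentially smaller than the probability of guessing $\theta$ wrongly.

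Let $\rho_0,\rho_1$ be non-commuting states of the device. Using private coins, the verifier can prepare $\sigma_0=(2\rho_0+\rho_1)/3$ and $\sigma_1=(\rho_0+2\rho_1)/3$. These have the same support, to which we restrict, and $[\sigma_0,\sigma_1]=[\rho_0,\rho_1]/3\neq0$. Put
\begin{equation}
\tau_0=\sigma_0\otimes\sigma_1,\qquad\tau_1=\sigma_1\otimes\sigma_0 .
\end{equation}
These are positive definite states on some $\mathbb C^D$. They do not commute, because the partial trace of $[\tau_0,\tau_1]$ over the second factor is $\Tr(\sigma_0\sigma_1)[\sigma_0,\sigma_1]\ne0$.

Let $f(s)=\Tr\sigma_0^s\sigma_1^{1-s}$. Expanding in the two eigenbases and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:q}
\Tr\tau_0^s\tau_1^{1-s}=f(s)f(1-s)\ \ge\ f(\tfrac12)^2=\Tr\tau_0^{1/2}\tau_1^{1/2}=:q .
\end{equation}
The operators $\alpha=\tau_0^{1/4}$ and $\beta=\tau_1^{1/4}$ do not commute. By the identity that starts the usual proof of the Golden--Thompson inequality,
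\begin{equation}\label{eq:gap}
q':=\Tr\alpha\beta\alpha\beta=q-\tfrac12\|[\alpha,\beta]\|_2^2<q .
\end{equation}
Fix $r$ with $q'<r<q$.

The OSP is as follows. The verifier sends $\tau_\theta^{\otimes n}$, one system at a time, and outputs $a=0$. The leakage is $\delta=\frac12\|\tau_0^{\otimes n}-\tau_1^{\otimes n}\|_1$. By F1 and \eqref{eq:q},
\begin{equation}\label{eq:leak}
1-\delta\ge(q-o(1))^n .
\end{equation}

To define the honest prover we compare each state with $\omega_n$, as in universal coding \cite{hayashi}. Let
\begin{equation}
L_\theta=r^{-n}\,\omega_n^{-1}\,\tau_\theta^{\otimes n}.
\end{equation}
The factors commute, so $L_\theta$ is positive definite. Let $\Pi_\theta$ be its spectral projector for $[1,\infty)$, with range $\mathcal H_\theta$. This projector commutes with $\omega_n$ and $\tau_\theta^{\otimes n}$, and
\begin{equation}\label{eq:tail}
\Tr\tau_\theta^{\otimes n}(I-\Pi_\theta)\le r^n\Tr\omega_n=r^n .
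\end{equation}

The two ranges are almost orthogonal. Since $\|\Pi_\theta L_\theta^{-1/8}\|\le1$, we have $\|\Pi_0\Pi_1\|\le\|L_0^{1/8}L_1^{1/8}\|$. Let $A=(\alpha^{1/2}\beta\alpha^{1/2})^2$, which is positive and has trace $q'$. Both parts of F2 then give
\begin{equation}
\|\Pi_0\Pi_1\|^4\le\big\|\big(L_0^{1/8}L_1^{1/4}L_0^{1/8}\big)^2\big\|
=\big\|r^{-n}\omega_n^{-1}A^{\otimes n}\big\|\le(n+1)^{D^2}(q'/r)^n .
\end{equation}
For large $n$, the operator $C=\sqrt2\,\Pi_0\Pi_1$ is therefore a contraction from $\mathcal H_1$ to $\mathcal H_0$. For $u\in\mathcal H_0$ and $w\in\mathcal H_1$, consider the assignments
\begin{equation}
u\mapsto\ket0\otimes(u\oplus0),\qquad
w\mapsto\ket+\otimes\big(Cw\oplus(I-C^\dagger C)^{1/2}w\big).
\end{equation}
Each is an isometry into $\mathbb C^2\otimes(\mathcal H_0\oplus\mathcal H_1)$. They also preserve the cross inner products, because $\langle0|+\rangle\langle u,Cw\rangle=\langle u,w\rangle$. They thus define one isometry on $\mathcal H_0+\mathcal H_1$, which extends to the whole space if the second factor is enlarged. The honest prover applies it and keeps the qubit.

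Every state supported on $\mathcal H_\theta$ yields exactly the $+1$ eigenstate of $P_\theta$. The state $\tau_\theta^{\otimes n}$ commutes with $\Pi_\theta$, so \eqref{eq:tail} gives error $e\le r^n$. As $r<q$, \eqref{eq:leak} shows that $e<\gamma(1-\delta)$ for some finite $n$. The inequality is strict, so it survives approximating this fixed isometry with a finite gate set.

\medskip
\textbf{Property (2), measurement devices.} We reduce to the previous case by teleportation. Choosing the setting at random turns the device into one POVM $\{M_y\}$, whose outcome includes the setting. Its real span contains $I$ and two non-commuting operators. After a fixed change of basis, the span therefore contains $Z$ and $X$. Write $P_\theta=\sum_yh_\theta(y)M_y$ and $v=1/\max_{\theta,y}|h_\theta(y)|$. On outcome $y$, the verifier can draw a bit $b$ with $\mathbb E(-1)^b=v\,h_\theta(y)$. This is a measurement with POVM elements $(I+(-1)^bvP_\theta)/2$.

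We use it to deliver $\rho_\theta=(I+vP_\theta)/2$. The verifier measures the incoming qubit in this way and announces $g=(g_0,g_1)$, where $g_\theta=b$ and the other bit is uniform. With $U_g=X^{g_0}Z^{g_1}$, the POVM element for the announcement $g$ is $\frac12U_g\rho_\theta U_g^\dagger$, which is real.

The honest prover sends half of $\ket\Phi$ and applies $U_g^\dagger$ to the other half, obtaining exactly $\rho_\theta$. On the other hand, the same POVM results from measuring the incoming qubit together with one copy of $\rho_\theta$ in the Bell basis $\{(U_g\otimes I)\ket\Phi\}$. Everything a dishonest prover sees can thus be produced from one copy of $\rho_\theta$. The states $\rho_0,\rho_1$ do not commute, so the preceding OSP applies, with the same error and no greater leakage.

\medskip
\textbf{Property (3).} For the honest prover, $m_\theta$ may be computed as $b+b'$, where $b$ and $b'$ are the results of measuring $P_\theta$ on the input qubit and on the qubit from Sharing. Both qubits are discarded, so this leaves the joint state of the output and any reference system unchanged. By (1), $b'=a$ except with probability $2e$, and in that case the verifier outputs $b$. This proves the first condition of Definition~\ref{def:emu}.

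Now fix a dishonest prover. By F3, run $j\in\{1,2\}$ consists of applying an isometry $W^{(j)}_{\theta_j}$ to the prover's system and then measuring a dilating system $F_j$ to obtain $a_j$. The POVM on $F_j$ depends on $\theta_j$. Replace $W^{(j)}_1$ by $W^{(j)}_0$ in both runs and keep the POVMs. This changes the overall channel by at most $2\sqrt{2\delta}$.

After this change, a channel independent of $\theta_1$ and $\theta_2$ produces the prover's final system, the messages $s,m_0,m_1$ and the systems $F_1,F_2$. The measurements of $F_1$ and $F_2$ can be postponed to the end. Describe each binary POVM by the difference of its two elements. This gives Hermitian contractions $A_0,A_1$ on $F_1$ and $B_0,B_1$ on $F_2$.

Fix the messages and absorb $(-1)^s$ into $B_1$. By \eqref{eq:share}, after averaging over $\theta_1$, the verifier's output is the result of the binary POVM described by $(-1)^{m_\theta}O_\theta$, where
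\begin{equation}
O_0=\tfrac12(A_0B_0-A_1B_1),\qquad O_1=\tfrac12(A_1B_0+A_0B_1).
\end{equation}
We claim that there is a channel $\Lambda$ from $F_1F_2$ to a qubit with $\Lambda^\dagger(Z)=O_0$ and $\Lambda^\dagger(X)=O_1$. This is suggested by Uffink's inequality $\langle O_0\rangle^2+\langle O_1\rangle^2\le1$ \cite{uffink} and Ando's theorem on the numerical radius \cite{ando}. We construct $\Lambda$ directly.

Put $\hat A=(A_0+iA_1)/2$ and $\hat B=(B_0+iB_1)/2$. They act on different systems, and $\hat A\hat B=(O_0+iO_1)/2$. Let $\ket{{\pm i}}=(\ket0\pm i\ket1)/\sqrt2$, so that $\ket{{+i}}\bra{{-i}}=(Z+iX)/2$. Define
\begin{equation}
K_1=\frac{\ket{{+i}}\otimes\hat A^\dagger+\ket{{-i}}\otimes\hat B}{\sqrt2},\qquad
K_2=\frac{\ket{{+i}}\otimes\hat B^\dagger+\ket{{-i}}\otimes\hat A}{\sqrt2}.
\end{equation}
Then
\begin{equation}
K_1^\dagger K_1+K_2^\dagger K_2=\tfrac14\big(A_0^2+A_1^2+B_0^2+B_1^2\big)\le I .
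\end{equation}
Complete these to a channel with $K_3=\ket{{+i}}\otimes(I-K_1^\dagger K_1-K_2^\dagger K_2)^{1/2}$. Let $\Lambda$ apply this channel and discard $F_1F_2$. We get
\begin{equation}
\Lambda^\dagger\big(\ket{{+i}}\bra{{-i}}\big)=\tfrac12\hat A\hat B+\tfrac12\hat B\hat A=\tfrac12(O_0+iO_1).
\end{equation}
Comparing Hermitian and anti-Hermitian parts proves the claim.

The channel $\mathcal S$ runs the modified interaction, applies the $\Lambda$ belonging to the reported $s$, and applies $X^{m_0}Z^{m_1}$ to the resulting qubit. It does not depend on $\theta$. Following it by $\mathcal M_\theta$ performs the same POVM on $F_1F_2$ as the verifier does. These systems are discarded in both cases, so the two channels agree. This proves the second condition.

\medskip
\textbf{Property (4).} A classical preparation device sends a random element of a fixed basis. With a classical measurement device, the prover may measure each qubit in the common eigenbasis before sending it, without affecting anything else. In both cases the interaction has a classical transcript $t$. Consider a prover who acts honestly but records $t$. The distributions $p_0,p_1$ of $t$ for the two inputs then have distance $\delta'\le\delta$.

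Conditioned on $t$, the parties are uncorrelated and the prover's qubit has a state that depends only on $t$. Let $r_\theta(t)$ be the expectation of $P_\theta$ in this state. Then $|r_\theta|\le1$ and $|r_0|+|r_1|\le\sqrt2$, so
\begin{equation}
1-2e\le\frac12\sum_t\big(p_0|r_0|+p_1|r_1|\big)
\le\frac12\sum_t\Big(\sqrt2\min(p_0,p_1)+|p_0-p_1|\Big)=\frac{1-\delta'}{\sqrt2}+\delta' .
\end{equation}
Hence $e\ge\frac12(1-1/\sqrt2)(1-\delta')\ge(1-\delta)/7$.

\medskip
\textbf{Completing the proof.} Suppose an OSP uses the device $\ell$ times and has parameters $(e,\delta)$ without faults. With an $\epsilon$-faulty device it has parameters
\begin{equation}\label{eq:robust}
(e+\ell\epsilon,\ \delta+2\ell\epsilon).
\end{equation}
Indeed, for each $\theta$, replacing one $\mathcal D_c$ by $\mathcal N_c\otimes\mathcal G$ changes the overall channel by at most $\epsilon$. The channels $\mathcal G$ do not affect an honest prover and can be absorbed into a dishonest one.

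We first obtain a seed with $e\le1/50$ and $\delta\le1/25$ in the presence of faults. A standard device has a fault-free OSP with $\ell=1$ and $e=\delta=0$. Either the verifier sends a uniformly random eigenstate of $P_\theta$, or it measures $P_\theta$ on half of $\ket\Phi$. By \eqref{eq:robust}, $\epsilon_0=1/50$ suffices.

For any other non-classical device, apply (2) with $\gamma=1/500$. Combine $N=\lceil4/(1-\delta)\rceil\le5/(1-\delta)$ runs by repeated Sharing. The error is at most $Ne\le1/100$, and the leakage is at most $\delta^N\le\exp(-4)<1/50$. The number $\ell$ of uses depends only on the device, and $\epsilon_0=1/(100\ell)$ suffices.

Let $(e_k,\delta_k)$ be the parameters after $k$ levels. By (1) and the inequality $2^4\binom{23}{4}=141680<53^3$,
\begin{equation}
23\,\delta_{k+1}\le(23\,\delta_k)^2,\qquad 53\,e_{k+1}\le(53\,e_k)^4 .
\end{equation}
Initially $23\delta_0\le0.92$. For the error at the first level we use the exact binomial tail:
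\begin{equation}
e_1\le1-\Big(\frac{24}{25}\Big)^{23}\Big(1+\frac{23}{24}+\frac{253}{24^2}+\frac{1771}{24^3}\Big)<1-0.39\times2.525<0.0153 .
\end{equation}
Thus $53e_1<0.92^2$, and so $e_k,\delta_k\le0.92^{2^k}$ for all $k\ge1$. By (3), accuracy $\eta$ is reached with $2^k=O(\log(1/\eta))$. The device is used $2\ell\cdot46^k$ times, and $46<2^6$. Each step involves a constant amount of other work. This proves (a) and (b).

For (c), run an emulation within $\eta$ on half of $\ket\Phi$, with the prover keeping the other half. This is an OSP with error $\eta$ and leakage $2\eta$. By (4), $7\eta\ge1-2\eta$.
\end{proof}

Theorem~\ref{thm:main} applies to any protocol whose verifier makes $K$ measurements of $X$ or $Z$, chosen adaptively, and is otherwise classical. Replacing each measurement by an emulation within $\eta$ changes the behaviour by at most $K\eta$. For a dishonest prover, we replace the calls one at a time by $\mathcal S$ followed by $\mathcal M_\theta$. The channels $\mathcal S$ then form a prover for the original protocol, and this prover does not depend on the verifier's secrets. For the honest prover, consider the joint state of the two parties' data for the original protocol, with $E$ traced out. Each call increases its distance from the ideal state by at most $\eta$, whatever its correlations with $E$.

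\subsection{Blind verification}

Let $\mathcal C$ be a public circuit of Hadamard and $CCZ$ gates, whose gates and wires number $T$ in total. Let $x$ be a private computational basis input. We assume that measuring the first output qubit gives some bit $\mathcal C(x)$ with probability at least $99/100$. Every $\mathsf{BQP}$ computation can be put in this form \cite{shi}. To hide the program too, take $\mathcal C$ to be a universal circuit and include the program in $x$.

\begin{theorem}\label{thm:blind}
Fix a non-classical device, and let it be $\epsilon_0$-faulty with $\epsilon_0$ as in Theorem~\ref{thm:main}. For every $\lambda\ge1$ there is a polynomial-time protocol that uses the device $O(T\lambda(\lambda+\log T)^6)$ times and has the following properties.
\begin{itemize}
\item With the honest prover, the verifier outputs $\mathcal C(x)$ with probability at least $1-2^{-\lambda}$.
\item With any prover, the verifier outputs $\mathcal C(x)$ or aborts, except with probability $2^{-\lambda}$.
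\item For any prover and any two inputs, the joint states of the prover's system and the abort flag are within $2^{-\lambda}$.
\end{itemize}
\end{theorem}

\begin{proof}
We first give a protocol for a verifier with perfect $X$ and $Z$ measurements. It is built from known parts: computation on hypergraph states \cite{tmh}, delayed-choice $CZ$ corrections \cite{gf}, colouring tests \cite{zh} and a majority vote \cite{lmko}.

\textbf{The state.} By inserting pairs of Hadamard gates, arrange that every wire begins with a Hadamard gate and that each \emph{segment} meets at most one $CCZ$. A segment is the part of a wire from one Hadamard gate to the next, or to the end. Give each segment $u$ a qubit and a binary variable $z_u$. Define a polynomial $g$ as the sum of the following terms.
\begin{itemize}
\item Consecutive segments $u,u'$ of a wire contribute $z_uz_{u'}$.
\item A $CCZ$ gate on $u,v,w$ contributes $z_uz_vz_w$.
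\item Each of the three pairs in that gate, say $u,v$, gets two new qubits $i,j$ and contributes $z_uz_i+z_iz_j+z_jz_v$.
\end{itemize}
The state $\ket G\propto\sum_z(-1)^{g(z)}\ket z$ has $O(T)$ qubits and does not depend on $x$. Each qubit shares a term with at most six others. We can therefore colour the qubits with seven colours so that no term contains two qubits of the same colour.

\textbf{Computing.} The state $\ket G$ is made from $\ket+$ states by commuting diagonal gates, which we may regard as applied in circuit order. The verifier tracks a Pauli operator $X^\xi Z^\zeta$ by which the current segments differ from the state of the circuit. After the initial Hadamard gates it is $Z^x$.

Measuring $X$ on a segment, with result $t$, applies $X^tH$ and moves the state to the next segment. A $CCZ$ gate acts correctly up to a known Pauli operator and the extra gates $CZ_{uv}^{\xi_w}CZ_{uw}^{\xi_v}CZ_{vw}^{\xi_u}$. The verifier removes these using the qubits $i,j$ of each pair. Measuring both in the $Z$ basis applies $Z_u^{t_i}Z_v^{t_j}$. Measuring both in the $X$ basis applies the phase $(-1)^{(z_u+t_i)(z_v+t_j)}$, which is $CZ_{uv}$ up to a known Pauli operator. The last segments are measured in the $Z$ basis and the results corrected by $\xi$. The order of the measurements is fixed, and on $\ket G$ the answer is wrong with probability at most $1/100$.

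\textbf{Testing.} Let $\partial_ug$ be the change in $g$ when $z_u$ is flipped. The operators $X_u(-1)^{\partial_ug}$ commute, and $\ket G$ is their only common $+1$ eigenvector. The verifier picks a random colour, measures $X$ on that colour and $Z$ elsewhere, and checks these operators for all $u$ of that colour.

\textbf{The protocol.} The prover sends $R$ copies of $\ket G$, one qubit at a time. For each copy, a private fair coin selects computing or testing. At the end the verifier aborts if any test failed, and otherwise outputs the majority of the computed answers, breaking ties arbitrarily.

The verifier sends nothing, so we may assume that the prover prepares all its qubits in advance. Discarding a computed answer is the same as discarding that copy. The joint state of the prover and the abort flag is thus independent of $x$.

Condition on the earlier rounds, and let the next copy be in a state $\sigma$ with $\bra G\sigma\ket G=1-\phi$. Every other common eigenvector of the test operators fails for some colour, so a test fails with probability at least $\phi/7$. Let $Q$ be the POVM element for a wrong answer and let $G=\ket G\bra G$. Since $Q\le2GQG+2(I-G)Q(I-G)$, a computation is wrong with probability at most $1/50+2\phi$.

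Give the round a score of $0$ for a failed test, $1$ for a passed test, $29/30$ for a right answer and $30/29$ for a wrong one. As $30/29-29/30<1/14$, its conditional expectation is at most
\begin{equation}
\frac12\Big(1-\frac\phi7\Big)+\frac12\Big(\frac{29}{30}+\frac1{14}\Big(\frac1{50}+2\phi\Big)\Big)<0.99 .
\end{equation}
A wrong output requires the product of the scores to be at least $1$. By Markov's inequality this has probability at most $0.99^R$. The honest prover never fails a test, so the same bound gives completeness.

\textbf{Using the faulty device.} Take $R=O(\lambda)$ with $0.99^R\le2^{-\lambda-1}$. Replace each of the $K=O(T\lambda)$ measurements by an emulation within $\eta=2^{-\lambda-1}/K$. This adds at most $K\eta$ to the completeness and soundness errors, and at most $2K\eta$ to the distance between the states for two inputs. Theorem~\ref{thm:main} gives the stated cost.
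\end{proof}

Because the abort flag is included in the last property, the protocol is also composably secure for evaluating $\mathcal C(x)$, in the framework of \cite{dfpr}. The simulator runs the verifier on the all-zero input and passes the abort flag to the ideal functionality. The last two properties bound its error by $2^{1-\lambda}$.

\subsection{Example}

Consider a detector that measures $X$ or $Z$ and flips its result with a known probability $0<p<1/2$. When $1-2p\le1/\sqrt2$, that is, from $p\approx14.6\%$ upwards, both settings are marginals of the single POVM with elements
\begin{equation}
\tfrac14\big(I\pm(1-2p)Z\pm(1-2p)X\big).
\end{equation}
In a scheme like that of \cite{ghk}, where the verifier only measures and decodes, the two logical measurements are then jointly measurable as well. No choice of code can make them arbitrarily accurate.

Our seed avoids this obstacle because the verifier also sends messages. It delivers the states $\rho_\theta=(I+(1-2p)P_\theta)/2$. These are positive definite and are exchanged by a Hadamard gate, so the minimum in F1 is at $s=1/2$ and we can use $\tau_\theta=\rho_\theta$ directly. The quantities in \eqref{eq:q} and \eqref{eq:gap} become
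\begin{equation}
q=\tfrac12+\sqrt{p(1-p)},\qquad q-q'=\tfrac14\big((1-p)^{1/4}-p^{1/4}\big)^4 .
\end{equation}
The gap is positive for every $p<1/2$. The value of $p$ affects the size of the seed and the margin $\epsilon_0$, but not the scaling with $T$ or $\lambda$.

Adversarial faults, by contrast, cannot be tolerated at such rates. For the standard preparation device, Theorem~\ref{thm:main}(a) fails with $\epsilon_0=1/5$. To see this, consider the following classical device. With probability $1/5$ it announces the label of the requested state. Otherwise it announces the basis and result of a random $X$ or $Z$ measurement on that state. A dishonest prover can reproduce this announcement from a standard device that leaks its setting with probability $1/5$. An honest prover who prepares the announced state obtains the requested state, flipped with probability $1/5$. An emulation for the $1/5$-faulty standard device would thus give one for a classical device, which Theorem~\ref{thm:main}(c) rules out for $\eta<1/9$.

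\section{Conclusions}\label{sec4}

The problem posed in \cite{abem,ghk} asks for three properties at once:
\begin{itemize}
\item[\textbf{(1)}] a small quantum device for the verifier;
\item[\textbf{(2)}] tolerance of constant-rate noise that depends on the verifier's operations and is correlated with the prover;
\item[\textbf{(3)}] unconditional blindness.
\end{itemize}
They were obtained in \cite{klmo} with a polylogarithmic register and stochastic faults. We obtain them with one physical qubit, general faults and an explicit threshold. We also show that, among preparation devices and single-qubit measurement devices, non-commutativity is exactly what is needed to emulate a perfect measurement.

Several questions remain. The optimal threshold for emulation with the standard preparation device lies between $1/50$ and $1/5$. For nearly commuting devices our seed is far too large to be practical, and we do not know its optimal size. We have not classified measurement devices of higher dimension, nor settings where a dishonest prover receives much more from the device than an honest one. Finally, Theorem~\ref{thm:main}(c) concerns emulation. It does not decide whether a classical verifier can check an efficient quantum prover by some other unconditional method.

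\end{document}
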